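\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[Algebraic limit cycles in sublinear degree]{Configurations of algebraic limit cycles\\ in sublinear degree\\ via quadratic plane Cremona maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Llibre and Rodr\'iguez realized any configuration of $N$ closed curves by the algebraic limit cycles of a planar polynomial system whose degree is linear in $N$. We show that linear growth is not necessary: degree $O(N^{2/3})$ suffices for every configuration. For a nest, degree $O(N^{1/2})$ suffices, so a system of degree $n$ can have $n^2/32-O(n)$ nested algebraic limit cycles. The proofs iterate quadratic plane Cremona maps with base points at singular points. These maps raise the degree of two invariant curves while the degree of the system stays bounded.
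\end{abstract}

\maketitle

\section{Introduction}

We deal with planar differential systems
\begin{equation}\label{e1}
\dot x=P(x,y),\quad \dot y=Q(x,y),
\end{equation}
with $P,Q\in\R[x,y]$ coprime. The \emph{degree} of \eqref{e1} is $\max\{\deg P,\deg Q\}$. A curve $f=0$ is \emph{invariant} when $f$ divides $Pf_x+Qf_y$. A \emph{limit cycle} is a periodic orbit with no other periodic orbit nearby, and it is \emph{algebraic} when it lies on an invariant algebraic curve. A \emph{Darboux first integral} is a first integral which is a product of complex powers of polynomials.

\smallskip

A \emph{configuration} is a finite set of disjoint simple closed curves in $\R^2$, up to homeomorphisms of the plane. It is determined by the partial order ``lies inside''. A \emph{nest} is a totally ordered configuration. The \emph{depth} of a configuration is the largest size of a nest contained in it. A system \emph{realizes a configuration algebraically} if the set of all its limit cycles is that configuration and each of them is algebraic.

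\smallskip

The second part of Hilbert's 16th problem \cite{H} concerns the number and the relative position of the limit cycles in a given degree. Its restriction to algebraic limit cycles is studied in \cite{LR,LRS}. Let $\mathcal D(N)$ be the least $n$ such that every configuration of $N$ curves is realized algebraically in degree at most $n$. The best upper bound for $\mathcal D(N)$ that we know of is linear in $N$. Moreover a nest of $N$ ovals only fits on a curve of degree at least $2N$. This leads to two questions.
\begin{enumerate}
\item[(Q1)] \emph{Is $\mathcal D(N)$ of order $N$?}
\item[(Q2)] \emph{Is the depth of a nest of algebraic limit cycles bounded by a linear function of the degree of the system, as the depth of a nest of ovals is by the degree of the curve?}
\end{enumerate}
We answer both in the negative. We do not find the exact order of $\mathcal D(N)$, which is left between $N^{1/2}$ and $N^{2/3}$.

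\smallskip

The mechanism comes from Alberich-Carrami\~nana, Ferragut and Llibre \cite{AFL}, who continued the work in \cite{CLS}. A quadratic Cremona map whose base points are suitable singular points can raise the degree of an invariant curve and preserve the degree of the system. In \cite{AFL} this is applied to quadratic systems. Here it is repeated arbitrarily many times on a quartic one.

\smallskip

Section \ref{S.Known} recalls the known realizations. Section \ref{S.Cre} builds the chain of Cremona maps, and section \ref{S.Pull} describes the limit cycles of the pull-backs of the resulting equation. The main results are stated in section \ref{S.Main}. Theorem \ref{T.Nest} answers (Q2) and Theorem \ref{T.All} answers (Q1). They are proved in sections \ref{P.Nest} and \ref{P.All}, respectively.

\section{The known realizations by algebraic limit cycles}\label{S.Known}

Sverdlove \cite{S} showed that every configuration is realized by some polynomial system. Llibre and Rodr\'iguez \cite{LR} obtained algebraic cycles and an explicit degree in 2004:

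\begin{proposition}[Llibre and Rodr\'iguez]\label{P.LR}
A configuration of $N$ curves, $r$ of which are innermost, is realized algebraically by a system of degree at most $2(N+r)-1$.
\end{proposition}

Hence $\mathcal D(N)\le 4N-1$. Margalef-Bentabol and Peralta-Salas \cite{MP} later prescribed also the periods, multiplicities and stabilities. For particular configurations one can do better with the following result of 2001, see \cite{C}:

\begin{proposition}[Christopher]
The ovals of a nonsingular real algebraic curve of degree $n$ are the limit cycles of a polynomial system of degree $n$.
\end{proposition}

This gives about $n^2/2$ algebraic limit cycles in degree $n$, see \cite{LRS} and the recent account in \cite{PEGC}. However their depth is at most $n/2$. The same obstruction holds in much greater generality:

\begin{proposition}[Carnicer \cite{Ca}]\label{P.Car}
If a reduced invariant curve of a system of degree $n$ contains no dicritical singular point in the complex projective plane, then its degree is at most $n+2$.
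\end{proposition}

By B\'ezout's Theorem a nest on such a curve has depth at most $(n+2)/2$. The limit cycles which are circles are studied in \cite{LRRS}, and the bound there is linear too. We know of no earlier family of algebraic nests of superlinear depth. Much deeper nests are known if algebraicity is not required: Lundberg \cite{L} obtains $m^4$ nested limit cycles in degree $12m$.

\smallskip

None of the results of this section is used in our proofs.

\section{Plane Cremona maps and Riccati equations}\label{S.Cre}

Let $\mathcal A$ be the space of real polynomials $A(t,w)$ of degree at most two in each variable. To $A\in\mathcal A$ we attach the Riccati equation
\begin{equation}\label{Ric}
\frac{dw}{dt}=\frac{A(t,w)}{(t^2+1)(t^2+4)},
\end{equation}
that is, the quartic system $\dot t=(t^2+1)(t^2+4)$, $\dot w=A(t,w)$. For $c\in\C\setminus\R$ let $\Phi_c:(t,w)\mapsto(t,z)$ be the real birational map defined by
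\begin{equation}\label{Cre}
w=\Re c+(\Im c)\,\frac{tz-1}{t+z}.
\end{equation}
It is an ordinary quadratic Cremona map. Its base points are $(i,c)$, $(-i,\bar c)$ and the point at infinity of the lines $t=\mathrm{const}$.

\begin{lemma}\label{L.Step}
If $A\in\mathcal A$ and $A(i,c)=0$, then $\Phi_c$ transforms \eqref{Ric} into an equation of the same form, for some $\tilde A\in\mathcal A$.
\end{lemma}

\begin{proof}
Real affine changes of $w$ preserve the form \eqref{Ric}, so we may assume $c=i$. Then $z=(tw+1)/(t-w)$, and
\[
t-w=\frac{t^2+1}{t+z},\qquad w^2+1=\frac{(t^2+1)(z^2+1)}{(t+z)^2}.
\]
Therefore
\[
\frac{dz}{dt}=\frac{(t^2+1)\,dw/dt-(w^2+1)}{(t-w)^2}
=\frac{M(t,z)}{(t^2+1)^2(t^2+4)}-\frac{z^2+1}{t^2+1},
\]
where $M(t,z)=(t+z)^2A\big(t,(tz-1)/(t+z)\big)$. This is a real polynomial of degree at most $4$ in $t$ and at most $2$ in $z$. Since $M(i,z)=(z+i)^2A(i,i)=0$, it is divisible by $t^2+1$. So $\tilde A=M/(t^2+1)-(t^2+4)(z^2+1)$ belongs to $\mathcal A$.
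\end{proof}

The hypothesis says that the two finite base points are singular points, as in \cite{AFL}. The next result shows that the new system has again a suitable pair of singular points.

\begin{proposition}\label{P.Chain}
Fix $k\ge1$. For every sufficiently small $\lambda>0$ there are $c_0,\dots,c_{k-1}\in\C\setminus\R$ such that $\Phi_{c_{k-1}}\circ\dots\circ\Phi_{c_0}$ transforms
\begin{equation}\label{Lin}
\frac{dw}{dt}=\frac{\lambda w}{t^2+4}
\end{equation}
into an equation \eqref{Ric}, for some $A_k\in\mathcal A$. Moreover $c_j\to i$ as $\lambda\to0$, for all $j$.
\end{proposition}

\begin{proof}
Equation \eqref{Lin} has the form \eqref{Ric} with $A_0=\lambda(t^2+1)w$. Let $\psi_0$ be its holomorphic solution on the disk $\Delta=\{|t-i|\le1/2\}$ with $\psi_0(i)=i$. Then $\psi_0\to i$ uniformly on $\Delta$ as $\lambda\to0$.

Suppose that after $j$ steps we have $A_j\in\mathcal A$ and a solution $\psi_j$ of the corresponding equation which is holomorphic on $\Delta$ and tends uniformly to $i$. Set $c_j=\psi_j(i)$, which is not real for small $\lambda$. As $\psi_j'$ has no pole at $i$, we have $A_j(i,c_j)=0$. Lemma \ref{L.Step} then gives $A_{j+1}\in\mathcal A$. Write
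\[
\frac{\psi_j-\Re c_j}{\Im c_j}=i+(t-i)\chi(t).
\]
The function $\chi$ is holomorphic, and it tends uniformly to zero by the maximum principle. The transformed solution is $\psi_{j+1}=(i+t\chi)/(1-\chi)$. For small $\lambda$ it is holomorphic on $\Delta$, and it tends uniformly to $i$. This completes the induction.
\end{proof}

\begin{remark}
For the linear system behind \eqref{Ric}, the map $\Phi_c$ is a pair of conjugate Schlesinger transformations, see \cite{JM}. Riccati equations of fixed degree with algebraic solutions of unbounded degree are well known, see \cite{CL2}. What we use is a real property: the transforms of the solutions $w=0$ and $w=\infty$ of \eqref{Lin} wind $k$ times around the torus $\R\mathbb P^1\times\R\mathbb P^1$, on which the equation has no singular point.
\end{remark}

\section{Transforming the Riccati equations by rational maps}\label{S.Pull}

Pull-backs by non-invertible maps were used by Christopher and Lloyd \cite{CL1} to multiply limit cycles. We pull back the equation of Proposition \ref{P.Chain}, written in the variables $(t,z)$, by
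\[
t=U_1/U_2,\qquad z=V_2/V_1,
\]
where $U_1,U_2,V_1,V_2\in\R[x,y]$. Put $U=U_1+iU_2$, $V=V_1+iV_2$ and $\hat A=U_2^2V_1^2A_k(U_1/U_2,V_2/V_1)$. Clearing denominators we get the polynomial 1-form
\begin{equation}\label{omega}
\omega=|U|^2(U_1^2+4U_2^2)(V_1\,dV_2-V_2\,dV_1)-\hat A\,(U_2\,dU_1-U_1\,dU_2).
\end{equation}
When $\omega\not\equiv0$, let $X(U,V)$ be the system \eqref{e1} such that $P\,dy-Q\,dx$ is $\omega$ divided by the greatest common divisor of its coefficients. Then
\begin{equation}\label{deg}
\deg X(U,V)\le 4\deg U+2\deg V-1,
\end{equation}
and this bound does not involve $k$.

\smallskip

By \eqref{Cre}, the variable $w$ of \eqref{Lin} becomes $F_2/F_1$, where
\[
\begin{pmatrix}F_1\\F_2\end{pmatrix}=L_0EL_1E\cdots L_{k-1}E\begin{pmatrix}V_1\\V_2\end{pmatrix},\qquad
L_j=\begin{pmatrix}1&0\\ \Re c_j&\Im c_j\end{pmatrix},\quad
E=\begin{pmatrix}U_1&U_2\\-U_2&U_1\end{pmatrix}.
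\]
The product of the $2k$ matrices has determinant $\kappa|U|^{2k}$, where $\kappa=\prod\Im c_j\neq0$. Let $\phi=-\frac12\arg(U_1+2iU_2)$, so that $d\phi=dt/(t^2+4)$. We have $\partial w/\partial z=\kappa|U|^{2k}V_1^2/F_1^2$, and hence Proposition \ref{P.Chain} gives the identity
\begin{equation}\label{ident}
F_1\,dF_2-F_2\,dF_1-\lambda F_1F_2\,d\phi=\frac{\kappa\,|U|^{2k-2}}{U_1^2+4U_2^2}\,\omega.
\end{equation}
We write
\[
F=F_1+iF_2,\qquad Z=\{UV=0\}\subset\R^2,\qquad \Gamma=\{F_1F_2=0\}\setminus Z.
\]
The function $F$ has no zero outside $Z$. So $\Gamma$ is the set of points outside $Z$ where $\arg F\in\frac\pi2\Z$.

\begin{lemma}\label{L.Arg}
For each $k$ we can choose $\lambda>0$, independently of $U$ and $V$, so that outside $Z$
\begin{equation}\label{arg}
\arg F\equiv\arg V-k\arg U+\varepsilon(\arg U,\arg V)\pmod{2\pi}.
\end{equation}
Here $\varepsilon$ is a smooth function, $\pi$-periodic in each variable. It is bounded in absolute value by $1/20$, and so are its first partial derivatives.
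\end{lemma}

\begin{proof}
The matrix $E$ acts on $\R^2=\C$ as multiplication by $\bar U$. The quotient $F/(\bar U^kV)$ does not change when $U$ or $V$ is multiplied by a nonzero real number. So it is a smooth function of $\arg U$ and $\arg V$ modulo $\pi$. It depends polynomially on the entries of the $L_j$, and it equals $1$ when all the $L_j$ are the identity. By Proposition \ref{P.Chain} it tends to $1$ in the $C^1$ topology as $\lambda\to0$. We take as $\varepsilon$ its principal argument.
\end{proof}

From now on $\lambda$ is chosen in this way.

\begin{proposition}\label{P.Cycles}
Assume that $Z$ is finite, that $\Gamma\neq\emptyset$, and that $dF_j\neq0$ on $\{F_j=0\}\setminus Z$ for $j=1,2$.
\begin{enumerate}
\item[{\rm(a)}] System $X(U,V)$ has the Darboux first integral
\[
H=\frac{F_2}{F_1}\,e^{-\lambda\phi}=\frac{F_2}{F_1}\,(U_1+2iU_2)^{-i\lambda/4}(U_1-2iU_2)^{i\lambda/4}.
\]
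The components of $\Gamma$ are nonsingular orbits.
\item[{\rm(b)}] A point of $Z$ around which $F$ has nonzero winding number is a singular point.
\item[{\rm(c)}] If all the points of $Z$ are singular, then the limit cycles of $X(U,V)$ are exactly the compact components of $\Gamma$ along which $U$ has nonzero winding number. They are algebraic and hyperbolic.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{ident}, near a point of $\Gamma$ the form $\omega$ is a nonvanishing multiple of $dH$ or of $d(1/H)$, according to whether $F_2$ or $F_1$ vanishes there. This differential is not zero. In particular $\omega\not\equiv0$, and (a) follows.

In case (b), both $F_1$ and $F_2$ change sign on every small circle around the point. So at least four half-branches of $\Gamma$ end at it, and each of them lies in an orbit. At a nonsingular point there can be only two.

To prove (c), let $\gamma$ be a periodic orbit. It avoids $Z$, so either it is a component of $\Gamma$ or it is disjoint from $\Gamma$. In the second case the closed analytic form $d\log|H|$ is regular near $\gamma$ and vanishes along $\gamma$. Hence it has a single-valued primitive near $\gamma$. On a transversal, this primitive is strictly monotone on each side of $\gamma$, and it is preserved by the return map. So the return map is the identity and $\gamma$ is not a limit cycle.

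Now let $\gamma$ be a compact component of $\Gamma$, and let $\nu$ be the winding number of $U$ along it. By (a), $\gamma$ is a periodic orbit and one of $H$, $1/H$ is a coordinate on a transversal. One turn changes $\phi$ by $-\pi\nu$. So in this coordinate the return map is multiplication by $e^{\pm\pi\lambda\nu}$. Thus $\gamma$ is a limit cycle if and only if $\nu\ne0$, and then it is hyperbolic. It lies on an irreducible component of $F_1F_2=0$, which is invariant because it contains an orbit.
\end{proof}

\section{Main results on limit cycles}\label{S.Main}

Our first theorem answers (Q2).

\begin{theorem}\label{T.Nest}
Let $m\ge1$ and $1\le N<8m^2$ be integers. There is a system \eqref{e1} of degree at most $16m+3$ which has exactly one singular point in $\R^2$ and exactly $N$ limit cycles. These cycles are algebraic and hyperbolic, and they form a nest. The system has a Darboux first integral.
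\end{theorem}

Thus a system of degree at most $n$ can have $n^2/32-O(n)$ nested algebraic limit cycles. By Proposition \ref{P.Car}, for $N$ close to $8m^2$ and $m\ge2$ the invariant curve which carries them must pass through dicritical singular points.

\smallskip

Our second theorem covers all configurations.

\begin{theorem}\label{T.All}
Every configuration of $N\ge 1$ curves, of depth $D$, is realized algebraically by a system of degree at most
\[
\min\big\{\,46N^{2/3}+56N^{1/3}+102,\ \ 165\sqrt{ND}\,\big\}.
\]
The limit cycles are hyperbolic and the system has a Darboux first integral.
\end{theorem}

Each innermost cycle surrounds a singular point, and a system of degree $n$ has at most $n^2$ of them. Applying this to $N$ mutually exterior curves gives the lower bound in the next statement, which answers (Q1).

\begin{corollary}
We have $N^{1/2}\le\mathcal D(N)\le 46N^{2/3}+O(N^{1/3})$.
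\end{corollary}

A configuration of depth $D$ has at least $N/D$ innermost curves. So for bounded depth the order $N^{1/2}$ given by Theorem \ref{T.All} is optimal for each configuration.

\begin{remark}
The exponent $2/3$ cannot be lowered by Proposition \ref{P.Cycles} and the estimate \eqref{deg} alone. Let $n$ be the right-hand side of \eqref{deg}, and suppose that the cycles have depth $D$ and that $r$ of them are innermost. Cutting $F_1F_2=0$ with a line gives $D\le k\deg U+\deg V\le kn$. By \eqref{arg}, the winding number of $V$ along each cycle is a nonzero multiple of $k$, so B\'ezout's Theorem gives $rk\le(\deg V)^2\le n^2$. Hence $n^3\ge rD$, and there are configurations with $r,D\ge N/2$. We do not know whether $\mathcal D(N)=O(N^{1/2})$.
\end{remark}

\section{Proof of Theorem \ref{T.Nest}}\label{P.Nest}

Take $k=4m$. Since $N<2km$, there is $c\in\R$ such that $km\arg(-c+i)=N\pi/2$, with the argument taken in $(0,\pi)$. Set
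\[
U=(x+iy)(x^2+y^2-c+i)^m,\qquad V=e^{i\pi/4}(x+iy)^k.
\]
Then $Z$ is the origin. By \eqref{deg} the degree is at most $4(2m+1)+8m-1=16m+3$.

\smallskip

In polar coordinates $(r,\theta)$ we have
\[
\arg U=\theta+m\alpha(r),\qquad \arg V=\frac\pi4+k\theta,\qquad\text{where }\alpha(r)=\arg(r^2-c+i).
\]
The derivative of $\alpha$ is negative for $r>0$, and $km\alpha$ decreases from $N\pi/2$ to $0$. By Lemma \ref{L.Arg},
\[
\frac\pi4-km\,\alpha(r)+\varepsilon\Big(\theta+m\alpha(r),\ \frac\pi4+k\theta\Big)
\]
is a single-valued branch of $\arg F$ on $\R^2\setminus\{0\}$. Its derivative with respect to $r$ is $-m\alpha'(r)(k-\partial_1\varepsilon)>0$. Along every ray its limits at $r=0$ and $r=\infty$ are within $1/20$ of $\pi/4-N\pi/2$ and of $\pi/4$, respectively. Hence it takes each of the values $0,-\pi/2,\dots,-(N-1)\pi/2$ exactly once on each ray, and no other value of $\frac\pi2\Z$.

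So the assumptions of Proposition \ref{P.Cycles} hold, and $\Gamma$ consists of $N$ nested ovals around the origin. The winding number of $U$ along each of them is $1$.

\smallskip

The forms $d\arg U$ and $d\arg V$ are independent on $\R^2\setminus\{0\}$. Formula \eqref{omega} expresses $\omega$ as a combination of them, and the coefficient of $d\arg V$ is positive. So there is no singular point other than the origin. The origin is singular, because the ovals are periodic orbits and must surround a singular point. The theorem now follows from Proposition \ref{P.Cycles}(c).\hfill$\Box$

\section{Proof of Theorem \ref{T.All}}\label{P.All}

We place all the zeros of $U$ on one long path $\Pi$, so that every limit cycle has to cross $\Pi$. The configuration is then written along $\Pi$ by means of $\arg F$. Throughout this section $\|\cdot\|$ is the maximum norm.

\subsection{A height function on the lattice}

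A depth-first traversal of the configuration gives integers $\delta_0,\dots,\delta_{2N}$ in $[0,D]$, with $\delta_0=\delta_{2N}=0$ and $|\delta_{l+1}-\delta_l|=1$. The curves correspond to the pairs $(j,I)$, where $j\ge1$ and $I$ is a maximal interval of indices on which $\delta_l\ge j$. The curve $(j',I')$ lies inside $(j,I)$ if and only if $j'>j$ and $I'\subset I$. Each $I$ has an odd number of elements, since $\delta_l=j$ at both of its ends. We put $\delta_l=0$ for $l>2N$.

\smallskip

Fix an integer $m\ge1$ and an even integer $k$ with
\begin{equation}\label{k}
k\ge\min\{D,\,2m+4\}.
\end{equation}
Let $\rho$ be the least even integer with $m\rho\ge2N+1$, and let $\mu=\lceil D/k\rceil$.

In a plane with coordinates $\zeta=(\xi,\eta)$ consider the polygonal path with vertices
\[
(m+1,0),\ (0,0),\ (0,2),\ (m+1,2),\ (m+1,4),\ (0,4),\ \dots,\ (m+1,2\rho-2).
\]
It has $\rho$ horizontal rows. Let $p_0,\dots,p_\ell$ be its lattice points, in order. Let $\Pi$ be this path together with the two horizontal rays that leave $p_0$ and $p_\ell$ to the right. We have
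\begin{equation}\label{snake}
|s-s'|\le(m+2)\,\|p_s-p_{s'}\|.
\end{equation}
Indeed, this is clear for two points at the same height. If the heights differ by $a\ge1$, the path between them has $a$ vertical edges and meets at most $a$ rows, each of length $m+1$.

The $m\rho$ points of $\{1,\dots,m\}\times\{0,2,\dots,2\rho-2\}$ are called \emph{marked}. We give them, in order, the values $\delta_0,\delta_1,\dots$ We give $p_0$ the value $0$, and any other unmarked $p_s$ the value of $p_{s-1}$. Call $d_s$ the value of $p_s$. Then $|d_{s+1}-d_s|\le1$ and $d_0=d_\ell=0$. The edges with $d_{s+1}\ne d_s$ are horizontal, and we call them \emph{steps}. For $p\in\Z^2$ define
\[
h(p)=\max\Big\{0,\ \max_s\big(d_s-k\|p-p_s\|\big)\Big\}.
\]

\begin{lemma}\label{L.h}
The function $h$ has the following properties.
\begin{enumerate}
\item[{\rm(a)}] $|h(p)-h(p')|\le k\|p-p'\|$ and $h(p_s)=d_s$. Moreover $h$ vanishes on the two rays of $\Pi$ and on the boundary of the rectangle $\mathcal R=[-\mu,m+1+\mu]\times[-\mu,2\rho-2+\mu]$.
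\item[{\rm(b)}] Let $j\ge1$. To each $p$ with $h(p)\ge j$ one can assign a maximal interval $I_j(p)$ of $\{s:d_s\ge j\}$, in such a way that $s\in I_j(p_s)$, and that $I_j(p)=I_j(p')$ whenever $\|p-p'\|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality is clear. By \eqref{k} and \eqref{snake} we have $d_{s'}-d_s\le k\|p_s-p_{s'}\|$, so $h(p_s)=d_s$. Moving outwards along a ray does not decrease the distance to any $p_s$, so $h=0$ on the rays. Finally, the boundary of $\mathcal R$ is at distance at least $\mu$ from every $p_s$, and $k\mu\ge D$.

For (b), call $s$ a witness of $p$ if $d_s-k\|p-p_s\|\ge j$. Let $s\le s'$ be witnesses of $p$ and $p'$, with $\|p-p'\|\le1$. It suffices to prove that $d_u\ge j$ for all $u\in[s,s']$, since then we can take as $I_j(p)$ the interval that contains the witnesses of $p$. Put $a=\|p-p_s\|+\|p'-p_{s'}\|$.

If $a=0$, then either $s'-s\le1$, or $s'=s+2$ and $p_{s+1}$ is a corner of the path. A corner is unmarked, so in the second case $d_{s+1}=d_s$, and the claim holds.

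If $a\ge1$, then $D\ge j+k$, so $k\ge2m+4$ by \eqref{k}. If $d_u<j$ for some $u\in[s,s']$, then
\[
s'-s\ge(d_s-d_u)+(d_{s'}-d_u)>ka.
\]
But \eqref{snake} gives $s'-s\le(m+2)(a+1)\le ka$, a contradiction.
\end{proof}

\subsection{A polynomial whose argument follows the height function}

For $R>1$ we identify the $\zeta$-plane with the open first quadrant by means of $(x,y)=(R^\xi,R^\eta)$. Using weights as in Viro's patchworking \cite{V}, we set
\[
B=\sum_{p\in\mathcal R\cap\Z^2}e^{-i\pi h(p)/(2k)}\,w_p,\qquad
w_{(a,a')}=R^{-a^2-a'^2}x^{2(a+\mu)}y^{2(a'+\mu)}.
\]
This polynomial has degree $2m+4\rho+8\mu-2$. Let $\zeta^*$ be the point of $\mathcal R$ closest to $\zeta$ in the Euclidean distance. We say that $p\in\mathcal R\cap\Z^2$ is \emph{active} at $\zeta$ if $\|p-\zeta^*\|<2/3$. This is an open condition on $\zeta$, and any two active points are at distance at most $1$. Let $h^-(\zeta)$ and $h^+(\zeta)$ be the least and the greatest value of $h$ at the active points. Then $h^+-h^-\le k$.

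\begin{lemma}\label{L.B}
For large $R$ the polynomial $B$ has no zero in $\R^2$. On the first quadrant there is a continuous branch $b$ of $-\frac{2k}{\pi}\arg B$ with
\[
h^--\tfrac1{10}<b<h^++\tfrac1{10}.
\]
On a step $[p_s,p_{s+1}]$, traversed from $p_s$ to $p_{s+1}$, the derivative of $b$ is nonzero and has the sign of $d_{s+1}-d_s$ wherever $|b-\frac12(d_s+d_{s+1})|\le\frac14$.
\end{lemma}

\begin{proof}
Up to a positive factor independent of $p$, we have $w_{(a,a')}=R^{-(\xi-a)^2-(\eta-a')^2}$. Since $\frac49-\frac14>\frac16$, every inactive $p$ satisfies $w_p\le R^{-1/6}\max_{p'}w_{p'}$. The active terms of $B$ lie in a sector of angle $\pi/2$, so their sum has modulus at least $2^{-1/2}\max w_p$. Hence $B$ equals this sum times $1+O(R^{-1/6})$, uniformly in $\zeta$.

This gives a value of $b$ within the stated bounds. It is unique, because the possible values differ by multiples of $4k$. It is continuous, because being active is an open condition. We also get $|B|\ge\frac12\max w_p$ on the quadrant, and then on all of $\R^2$ by symmetry and continuity. As $w_{(-\mu,-\mu)}$ is a positive constant, $B$ has no real zero.

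On a step only the two endpoints can be active. The quotient $v=w_{p_{s+1}}/w_{p_s}$ is an increasing coordinate along the step, and
\[
B/w_{p_s}=e^{-i\pi d_s/(2k)}+v\,e^{-i\pi d_{s+1}/(2k)}+\cdots.
\]
The dots stand for a Laurent polynomial in $v$, with exponents in a fixed range, whose coefficients tend to zero as $R\to\infty$. For the first two terms alone, $b$ would go from $d_s$ to $d_{s+1}$ with nonvanishing derivative as $v$ goes from $0$ to $\infty$. By the uniform estimate above, the condition $|b-\frac12(d_s+d_{s+1})|\le\frac14$ confines $v$ to a compact subset of $(0,\infty)$ that does not depend on $R$. On that set the convergence is $C^1$, and the last statement follows.
\end{proof}

\subsection{The polynomials $U$ and $V$}

For $\Lambda>0$ let
\[
q(x)=\Lambda\prod_{l=1}^m(x-R^l),\qquad S(y)=\prod_{l=0}^{\rho-1}\Big(1-\frac y{R^{2l}}\Big),\qquad T(y)=S(-y),
\]
and
\[
U_0=qT+iS,\qquad V_0=T\,\Re(q+i)^k+iS\,\Im(q+i)^k.
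\]
We take
\[
U=U_0B,\qquad V=e^{i\tau}V_0,\qquad\text{with }|\tau-\pi/4|<1/20.
\]

For $y>0$ we have $T>0$ and $\sigma=S/T\in[-1,1]$. Moreover $V_0/U_0^k=T^{1-k}\Psi(q,\sigma)$, where
\[
\Psi(q,\sigma)=\frac{\Re(q+i)^k+i\sigma\Im(q+i)^k}{(q+i\sigma)^k}.
\]
Clearly $\Psi(q,\pm1)=1$. Also $\Psi\to1$ as $|q|\to\infty$, uniformly in $\sigma\in[-1,1]$. So there are $q_0>0$ and $\sigma_0\in(0,1)$, depending only on $k$, such that $\Psi$ is finite and nonzero and
\begin{equation}\label{Psi}
|\Arg\Psi|<\pi/20\qquad\text{if }|q|\ge q_0\text{ or }|\sigma|\ge\sigma_0,
\end{equation}
where $\Arg$ is the principal argument.

Call \emph{cores} the open squares $\|\zeta-p\|<1/4$ around the marked points $p$. Let $\Omega$ be the first quadrant with the cores removed. We now fix $R$, $\Lambda$ and $\tau$, in this order.

\smallskip

We choose $R$ so large that Lemma \ref{L.B} holds, and that $|\sigma|\ge\sigma_0$ whenever $\eta$ is at distance at least $1/4$ from $\{0,2,\dots,2\rho-2\}$.

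We choose $\Lambda$ so large that $|q|\ge q_0$ whenever $\xi$ is at distance at least $1/4$ from $\{1,\dots,m\}$. Then \eqref{Psi} holds on $\Omega$. We also require that no critical value of $q(x)$ be a root of the polynomials $\Re(q+i)^k$ and $\Im(q+i)^k$ in the variable $q$. This is possible because the roots of $q(x)$ are simple.

The real zeros of $U$ are the solutions of $S=q=0$, that is, the marked points. The real zeros of $V$ are the solutions of $S=\Re(q+i)^k=0$ and of $T=\Im(q+i)^k=0$. All these zeros are nondegenerate. Indeed, $S$, $T$, $\Re(q+i)^k$ and $\Im(q+i)^k$ have simple roots, and $q'(x)\ne0$ at the points in question. Since $k$ is even, $U$ and $V$ have no common real zero. So $Z$ is finite, and by \eqref{arg} the winding number of $F$ around each of its points is $\pm1$ or $\pm k$.

Finally, at a point outside $Z$ the polynomial $F_j$ is a nonzero real linear form in $V$. It cannot vanish on both $V$ and $iV$, so $\partial F_j/\partial\tau\ne0$ at its zeros. By Sard's Theorem we can choose $\tau$ so that $dF_j\neq0$ on $\{F_j=0\}\setminus Z$ for $j=1,2$.

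\smallskip

We shall see below that $\Gamma\ne\emptyset$. So Proposition \ref{P.Cycles} applies, and by its part (b) all the points of $Z$ are singular.

\subsection{The limit cycles}

On $\Omega$ define
\[
g=b+\frac2\pi\Big(\Arg\Psi+\varepsilon(\arg U,\arg V)+\tau-\frac\pi4\Big).
\]
By \eqref{arg} we have $\arg F\equiv\frac\pi2g+\frac\pi4$. Hence $\Gamma\cap\Omega=\{g\in\frac12+\Z\}$, and these values of $g$ are regular. By Lemmas \ref{L.Arg} and \ref{L.B} and by \eqref{Psi},
\begin{equation}\label{g}
h^--\tfrac3{10}<g<h^++\tfrac3{10}.
\end{equation}
On the closure of a core only its centre is active. So we can extend $g$ continuously to the cores, keeping \eqref{g}. Outside $\mathcal R$ we have $h^\pm=0$. It follows that each set $\{g=j-\frac12\}$, with $j\geq1$, is compact and avoids the closures of the cores. It is therefore a finite union of ovals, each of which is a component of $\Gamma$.

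\begin{lemma}\label{L.Cross}
The set $\Gamma$ meets $\Pi$ exactly once on each step $[p_s,p_{s+1}]$, and nowhere else. This intersection is transversal, lies in $\Omega$, and has $g=\frac12(d_s+d_{s+1})$.
\end{lemma}

\begin{proof}
At a point of $\Pi$ only lattice points of $\Pi$ are active. Off the steps they all have the same value of $h$. So by \eqref{g} there is no intersection in $\Omega$ outside the steps.

On the rows $S=0$, so $U_0$ and $V_0$ are real. There, outside $Z$,
\[
\arg F\equiv\frac\pi2\,b+\tau+\varepsilon\Big(-\frac{\pi b}{2k},\tau\Big)\pmod\pi.
\]
Inside a core $b$ is within $1/10$ of an integer. So $\arg F\notin\frac\pi2\Z$, and there is no intersection in the cores.

On the part of a step that lies in $\Omega$, the number $\Psi$ is real, so $\Arg\Psi=0$. Thus $g$ is a function of $b$, with $|g-b|<1/10$ and $dg/db=1-\partial_1\varepsilon/k>0$. By \eqref{g}, the only half-integer value that $g$ takes on the step is $\frac12(d_s+d_{s+1})$, and it does take it. By Lemma \ref{L.B} it always crosses this value transversally and in the same direction. Hence it crosses it only once.
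\end{proof}

Fix $j\ge1$. By Lemma \ref{L.Cross}, the set $\Pi\cap\{g>j-\frac12\}$ is a union of bounded open arcs, one for each maximal interval of $\{s:d_s\ge j\}$. So the arcs, taken over all $j$, correspond to the curves $(j,I)$ of the configuration. The marked points on the arc of $(j,I)$ are those indexed by $I$.

\begin{lemma}\label{L.Ovals}
For each of these arcs there is an oval of $\{g=j-\frac12\}$ which meets $\Pi$ exactly at the two endpoints of the arc. The arc is the part of $\Pi$ inside this oval.
\end{lemma}

\begin{proof}
If $g(\zeta)>j-\frac12$, then by \eqref{g} some point $p$ active at $\zeta$ has $h(p)\ge j$. By Lemma \ref{L.h}(b), the interval $I_j(p)$ does not depend on the choice of $p$, and it is a locally constant function of $\zeta$. Hence different arcs lie in different components of $\{g>j-\frac12\}$.

Let $\gamma$ be the oval through an endpoint of the given arc. Since $j-\frac12$ is a regular value, a collar on one side of $\gamma$ lies in a single component of $\{g>j-\frac12\}$. Every point of $\gamma\cap\Pi$ is an endpoint of an arc that enters this collar, so it is an endpoint of the given arc. Both ends of $\Pi$ go to infinity and the intersections are transversal, so their number is even. Hence $\gamma$ passes through both endpoints, and the arc is the part of $\Pi$ inside $\gamma$.
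\end{proof}

We have obtained $N$ ovals of $\Gamma$, one for each curve $(j,I)$. They are disjoint, and one of them lies inside another exactly when its arc is contained in the arc of the other. So they form the given configuration.

The oval of $(j,I)$ surrounds an odd number of zeros of $U$, each of index $\pm1$. So the winding number of $U$ along it is odd. By Proposition \ref{P.Cycles}(c) it is a hyperbolic algebraic limit cycle.

Conversely, by the same proposition any limit cycle is a component of $\Gamma$ that surrounds a zero of $U$. This zero lies on the connected unbounded set $\Pi$, so the cycle meets $\Pi$. By Lemma \ref{L.Cross} it does so at an endpoint of an arc. Hence it is one of the $N$ ovals.

\subsection{The degree}

We have $\deg U\le3m+5\rho+8\mu-2$ and $\deg V\le km+\rho$. By \eqref{deg}, the degree $n$ of the system satisfies
\[
n\le2km+12m+22\rho+32\mu-9,\qquad\text{where }\rho\le\frac{2N+1}m+2.
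\]

First take $m=\lceil2N^{1/3}\rceil$ and $k=2m+4$. Then $\mu\le N/(2m)+1$, and
\[
n\le4m^2+20m+\frac{60N+22}m+67\le46N^{2/3}+56N^{1/3}+102.
\]

Next take $m=\lceil\sqrt{N/D}\,\rceil\le2\sqrt{N/D}$, and let $k$ be the even number in $\{D,D+1\}$. Then $\mu=1$ and $k\le2D$, and
\[
n\le(8+24+66)\sqrt{ND}+67\le165\sqrt{ND}.
\]
Both choices satisfy \eqref{k}, and the theorem is proved.\hfill$\Box$

\end{document}
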